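# Sharp escape rates in periodic domains of quasiregular maps, and unbounded hollow domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicks and Sixsmith bounded the rate of escape in a full periodic domain of a quasiregular map of $\mathbb R^d$ in terms of the inner dilatation $K_I$. We replace $K_I$ by $(K_IK_O)^{1/d}\le\min\{K_I,K_O\}$ and show that this dependence is optimal up to a dimensional constant. We prove a sharp bound for arbitrary periodic domains, and we find the sharp growth condition under which fullness is automatic. Our extremal examples have unbounded hollow quasi-Fatou components, whose existence was an open question. They also show that the Julia set need not be the boundary of the fast escaping set.

## 1. Introduction

Let $d\ge2$ and let $f:\mathbb R^d\to\mathbb R^d$ be quasiregular of transcendental type. The *Julia set* $J(f)$ consists of the points $x$ such that $\mathbb R^d\setminus\bigcup_{k\ge1}f^k(V)$ has conformal capacity zero for every neighbourhood $V$ of $x$. It is non-empty [BN]. The components of its complement are the *quasi-Fatou components*. Such a component $U$ is a *$p$-periodic domain* if $f^p(U)\subset U$ with $p\geq 1$ least, and is *invariant* if $p=1$. A domain is *hollow* if it has a bounded complementary component, and *full* otherwise.

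Write $M(r,f)=\max_{|x|=r}|f(x)|$, and let $M^k$ be its $k$th iterate in $r$. Fix $R$ with $M^k(R,f)\to\infty$. The *fast escaping set* $A(f)$ consists of the $x$ for which there is $m$ with $|f^{k+m}(x)|\ge M^k(R,f)$ for all $k$. It is non-empty and all its components are unbounded [BDF].

Let $\log^{[j]}$ be the $j$th iterate of $\log^+$, and put
$$\kappa(g)=\big(K_I(g)K_O(g)\big)^{1/d},\qquad \lambda(f)=\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}.$$

### The best previous results

The main theorem of Nicks and Sixsmith [NS2, Theorem 1] says that if $U$ is a **full** $p$-periodic domain, then
$$\limsup_{k\to\infty}\frac1k\log^{[2]}|f^{kp}(x)|\le\log K_I(f^p),\qquad x\in U.\tag{1}$$
They give an example with equality for $d=2$, and an example with positive left-hand side for $d=3$. I know of no later improvement of (1). They also recover the classical estimates for Baker domains when $U$ is full, $U$ meets the escaping set, and $f$ is *locally uniformly quasiregular* in $U$ [NS2, Theorem 2]. The last condition means that the iterates have uniformly bounded dilatation near each point of $U$.

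For entire functions fullness is automatic, by Baker's theorem that multiply connected Fatou components are bounded and wandering [Ba]. For quasiregular maps the following is known.

* Bounded hollow components wander, and unbounded hollow components are completely invariant [NS1, Theorems 1.3 and 1.4]. Thus the hollow periodic domains are exactly the unbounded hollow components. They meet $A(f)$ [NS2, Theorem 3].
* If there is no unbounded hollow component, then $J(f)$ is perfect and equals $\partial A(f)$ [NS1, Theorem 1.6], [BFN, Theorem 1.1].
* If $\lambda(f)=\infty$, then $J(f)=\partial A(f)$ [BFN, Theorem 1.2].

Whether $J(f)=\partial A(f)$ always holds was open. So was the question whether every hollow component is bounded, which Burkart, Fletcher and Nicks [BuFN] call "a significant open question in quasiregular dynamics".

### New results

**Theorem 1.** *Let $f:\mathbb R^d\to\mathbb R^d$ be quasiregular of transcendental type, let $U$ be a $p$-periodic domain, let $x\in U$, and put $\kappa=\kappa(f^p|_U)$.*

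*(a) If $U$ is full, then $\log^+|f^{kp}(x)|=O(1+\kappa+\dots+\kappa^{k-1})$. In particular*
$$\limsup_{k\to\infty}\frac1k\log^{[2]}|f^{kp}(x)|\le\frac1d\log\big(K_I(f^p)K_O(f^p)\big).\tag{2}$$

*(b) For arbitrary $U$, we have $\log^{[2]}|f^{kp}(x)|=O(1+\kappa+\dots+\kappa^{k-1})$. In particular*
$$\limsup_{k\to\infty}\frac1k\log^{[3]}|f^{kp}(x)|\le\frac1d\log\big(K_I(f^p)K_O(f^p)\big).\tag{3}$$

One always has $K_O\le K_I^{d-1}$ and $K_I\le K_O^{d-1}$. So (2) implies (1), and is strictly stronger unless $K_O(f^p)=K_I(f^p)^{d-1}$, which is automatic for $d=2$. If $f^p$ is $K$-quasiregular, the bound $\log K$ becomes $\frac2d\log K$.

The next theorem removes the fullness hypothesis for all but very slowly growing maps.

**Theorem 2.** *Suppose that a quasiregular map $f$ of transcendental type has an unbounded hollow quasi-Fatou component $U$. Then*
$$\lambda(f)\le\kappa(f),\qquad \log^{[3]}M(r,f)=o(\log\log r)\quad(r\to\infty),$$
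*and $f$ is not locally uniformly quasiregular in $U$.*

Suppose therefore that $\lambda(f)>\kappa(f)$, or that $f$ has positive order, meaning $\limsup\log\log M(r,f)/\log r>0$. Then every hollow component is bounded, (2) holds in **every** periodic domain, and $J(f)$ is perfect and equal to $\partial A(f)$. Theorem 2 also shows that "full" can be deleted from [NS2, Theorem 2], with no growth assumption.

Both (3) and the inequality $\lambda(f)\le\kappa(f)$ are attained in every dimension. In particular, fullness cannot be dropped from (1) or (2) in general.

**Theorem 3.** *For each $d\ge2$ there is $\alpha_d\ge1$, with $\alpha_2=1$, such that for every $\alpha>\alpha_d$ the following hold.*

*(a) There is a quasiregular map $f:\mathbb R^d\to\mathbb R^d$ of transcendental type with*
$$K_I(f)=\alpha,\qquad K_O(f)=\alpha^{d-1},\qquad\lambda(f)=\kappa(f)=\alpha,$$
*which has an unbounded hollow invariant domain containing a point $x$ with $\frac1k\log^{[3]}|f^k(x)|\to\log\alpha$.*

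*(b) There is a quasiregular map $\tilde f:\mathbb R^d\to\mathbb R^d$ of transcendental type with $\lambda(\tilde f)=\alpha$ and $J(\tilde f)\ne\partial A(\tilde f)$.*

Finally, (2) is optimal for every possible pair of dilatations, up to an additive constant depending only on $d$. I do not determine that constant for $d\ge3$.

**Theorem 4.** *Let $K_1,K_2>1$ satisfy $K_1\le K_2^{d-1}$ and $K_2\le K_1^{d-1}$. There is a quasiregular map $f:\mathbb R^d\to\mathbb R^d$ of transcendental type, with $K_I(f)\le C_dK_1$ and $K_O(f)\le C_dK_2$, which has a full invariant domain containing a point $x$ with*
$$\frac1k\log^{[2]}|f^k(x)|\to\frac1d\log(K_1K_2).$$

The proof includes an extension to all dimensions of [NS2, Theorem 5], which gives a map of $\mathbb R^3$ of transcendental type equal to the identity in a half-space.

**Notation.** We write $x=(x',x_d)$ and $e_d=(0,\dots,0,1)$. The Jacobian of $g$ is $J_g$, and $\ell(Dg)$ is the least singular value of $Dg$. Standard facts about quasiregular maps are in [R].

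## 2. An oscillation estimate

The proof of (1) uses a conformally invariant metric. We instead pull back a Hardy inequality, counting multiplicities. The last step, from an energy bound to an oscillation bound, is the usual route to Harnack's inequality in the conformally invariant case [GLM].

**Proposition 5.** *Let $E\subset\mathbb R^d$ be closed. Suppose either that $j=1$ and $E$ has an unbounded component, or that $j=2$ and $E$ has positive capacity. There is $C=C(E,d)$ such that every non-constant quasiregular map $g:B(a,3r)\to\mathbb R^d\setminus E$ satisfies*
$$\operatorname*{osc}_{B(a,r)}\log^{[j]}|g|\le C\kappa(g).$$

*Proof.* Constants $C$ depend only on $E$ and $d$. Since $\kappa(g)\ge1$, we may change $\log^{[j]}|g|$ by a bounded amount. So after a translation we may assume that $0\in E$, and if $j=1$ that $0$ lies in an unbounded component of $E$.

Fix $R\ge e$. If $j=2$, take $R$ so large that $E_0=E\cap\overline B(0,R/2)$ has positive capacity. Put $L(y)=\log^{[j]}\max\{|y|,R\}$. Let $\omega(y)=0$ for $|y|\le R$, and for $|y|>R$ let
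$$\omega(y)=|\nabla L(y)|^d=\begin{cases}|y|^{-d},&j=1,\\(|y|\log|y|)^{-d},&j=2.\end{cases}$$

We use the Sobolev inequality on spheres (Gehring's oscillation lemma). For continuous $v\in W^{1,d}_{\rm loc}$ and almost every sphere $S_t$ of radius $t$ about a given point,
$$\big(\operatorname*{osc}_{S_t}v\big)^d\le C_d\,t\int_{S_t}|\nabla v|^d.\tag{4}$$

*Step 1: a Hardy inequality.* We claim that every continuous $v\in W^{1,d}(\mathbb R^d)$ with compact support in $\mathbb R^d\setminus E$ satisfies
$$\int|v|^d\omega\le C\int|\nabla v|^d.\tag{5}$$
By mollification we may assume that $v$ is smooth.

If $j=1$, then $v$ has a zero on every sphere about $0$. So (4) gives $\int_{S_t}|v|^dt^{-d}\le C\int_{S_t}|\nabla v|^d$, and we integrate in $t$.

Let $j=2$. Put $B=B(0,R)$, fix $\zeta\in C_c^\infty(B)$ equal to $1$ on $\overline B(0,R/2)$, and let $m$ be the mean of $v$ on $B$. The function $\zeta(m-v)$ equals $m$ on $E_0$. By the definition of capacity and Poincaré's inequality,
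$$|m|^d\operatorname{cap}(B,E_0)\le\int|\nabla(\zeta(m-v))|^d\le C\int|\nabla v|^d.$$
Hence $\int_B|v|^d\le C\int|\nabla v|^d$, and $\tilde v=(1-\zeta)v$ satisfies $\int|\nabla\tilde v|^d\le C\int|\nabla v|^d$. Now $\tilde v$ vanishes on the unit ball and equals $v$ outside $B$. Apply Hardy's inequality
$$\int_0^\infty|\varphi(t)|^dt^{-d}\,dt\le\Big(\frac d{d-1}\Big)^d\int_0^\infty|\varphi'(t)|^d\,dt$$
to $\varphi(t)=\tilde v(e^t\vartheta)$ and integrate over unit vectors $\vartheta$. This gives (5).

*Step 2: pulling back.* Let $0\le\eta\in C_c^\infty(B(a,3r))$, and define
$$\psi(y)=\sum_{x\in g^{-1}(y)}i(x,g)\,\eta(x)^d,$$
where $i(x,g)$ is the local index. Such a push-forward of a smooth compactly supported function is continuous and belongs to $W^{1,d}(\mathbb R^d)$ [HKM, Lemmas 14.30 and 14.31]. Its support lies in the compact set $g(\operatorname{supp}\eta)$, which misses $E$.

Recall that $g$ is almost everywhere differentiable with $J_g>0$, that it maps null sets to null sets, and that the image of its branch set $B_g$ is null. Off the compact null set $g(B_g\cap\operatorname{supp}\eta)$, the function $\psi$ is locally a finite sum of terms $\eta^d\circ g^{-1}$, over local inverses of $g$. The chain rule and Hölder's inequality give, almost everywhere,
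$$|\nabla\psi|\le d\,\psi^{(d-1)/d}\,\Sigma^{1/d},\qquad\text{where }\ \Sigma(y)=\sum_{x\in g^{-1}(y)}\frac{|\nabla\eta(x)|^d}{\ell(Dg(x))^d}.$$
So $v_\varepsilon=(\psi+\varepsilon^d)^{1/d}-\varepsilon$ satisfies $|\nabla v_\varepsilon|^d\le\Sigma$. Apply (5) to $v_\varepsilon$, let $\varepsilon\to0$, and change variables on both sides:
$$\int\eta^d\,(\omega\circ g)\,J_g=\int\psi\,\omega\le C\int\Sigma=C\int\frac{|\nabla\eta|^dJ_g}{\ell(Dg)^d}\le CK_I(g)\int|\nabla\eta|^d.$$

The function $u=L\circ g$ satisfies $|\nabla u|^d\le K_O(g)(\omega\circ g)J_g$ almost everywhere. Taking $\eta=1$ on $B(a,2r)$ with $|\nabla\eta|\le2/r$, we obtain
$$\int_{B(a,2r)}|\nabla u|^d\le CK_I(g)K_O(g).\tag{6}$$

*Step 3: oscillation.* The map $g$ is open and omits $0$. So on each closed ball, $|g|$ and hence $u$ attain both their maximum and their minimum on the boundary. Thus $\operatorname{osc}_{B(a,r)}u\le\operatorname{osc}_{\partial B(a,t)}u$ for $r<t<2r$. Divide (4) by $t$, integrate over $(r,2r)$ and use (6). This gives $\operatorname{osc}_{B(a,r)}u\le C\kappa(g)$. Since $|u-\log^{[j]}|g||\le\log R$, the proof is complete. ∎

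## 3. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $j=1$ in case (a) and $j=2$ in case (b). Join $x$ to $f^p(x)$ by a path $\gamma$ in $U$. Each $a\in\gamma$ is the centre of a ball $B(a,3r_a)\subset U$ on which all the maps $f^{kp}$, $k\ge1$, omit a fixed set $E_a$ as in Proposition 5. In case (a), take $E_a=\mathbb R^d\setminus U$. In case (b), $E_a$ exists because $a\notin J(f)$.

Finitely many balls $B(a_i,r_{a_i})$ cover $\gamma$. Applying Proposition 5 to $f^{kp}$ along a chain of these balls gives
$$\Big|\log^{[j]}|f^{(k+1)p}(x)|-\log^{[j]}|f^{kp}(x)|\Big|\le C\max_i\kappa\big(f^{kp}|_{B(a_i,3r_{a_i})}\big)\le C\kappa^k,\tag{7}$$
with $C$ independent of $k$. The last inequality holds because $K_I$ and $K_O$ are submultiplicative and $f^p(U)\subset U$. Now sum over $k$. ∎

*Proof of Theorem 2.* As recalled in the introduction, $U$ is invariant and contains a point $x\in A(f)$. Put $r_k=M^k(R,f)$, so that $r_k\le|f^{k+m}(x)|$ for some fixed $m$. By Theorem 1(b),
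$$\log\log r_k=O\big(k\,\kappa(f)^k\big).\tag{8}$$
On the other hand, every map of transcendental type satisfies [NS1, Corollary 2.2]
$$\frac1k\log\log r_k\to\infty.\tag{9}$$

If $\lambda(f)>\mu>\kappa(f)$, then $\log\log r_{k+1}\ge\mu\log\log r_k$ for large $k$, contradicting (8). So $\lambda(f)\le\kappa(f)$.

For $r_k\le r\le r_{k+1}$, (8) and (9) give
$$\log^{[3]}M(r,f)\le\log^{[3]}r_{k+2}=O(k)=o(\log\log r).$$

Finally, suppose that $f$ is locally uniformly quasiregular in $U$. With small enough balls, the middle term of (7) is bounded in $k$. Then $\log\log r_k=O(k)$, contradicting (9). ∎

## 4. Zorich maps and power maps

We fix explicit versions of the Zorich map and of Mayer's power maps [M]. Let $s(u)=u$ on $[-1,1]$, extended to $\mathbb R$ by $s(u+2)=-s(u)$. For $w'\in\mathbb R^{d-1}$, define $s(w')$ coordinatewise and put
$$\sigma(w')=\prod_{i<d}s'(w_i),\qquad q(w')=\min\{1,\,2-2|s(w')|_\infty\}.$$
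The sign $\sigma$ jumps only on the hyperplanes where some $w_i$ is an odd integer, and $q$ vanishes there. Define a map and a norm by
$$Z(w',t)=e^t\big(s(w'),\sigma(w')q(w')\big),\qquad \|y\|=\max\{|y_d|,\ |y'|_\infty+\tfrac12|y_d|\}.$$

The map $Z$ sends $[-1,1]^{d-1}\times\mathbb R$ homeomorphically onto $\{y_d\ge0\}\setminus\{0\}$, with Jacobian $e^{dt}(q-w'\cdot\nabla q)\in\{e^{dt},2e^{dt}\}$. Elsewhere it is obtained by reflecting in both domain and range. So all singular values of $DZ$ are comparable to $e^t$, and we have the following properties.

* **(Z1)** $Z$ is a locally Lipschitz quasiregular map onto $\mathbb R^d\setminus\{0\}$, with $Z(w+te_d)=e^tZ(w)$ and $\|Z(w)\|=e^{w_d}$.
* **(Z2)** $Z$ is injective on $\{|w'|\le1\}$ and smooth near $0$, with $Z(0)=e_d$ and $DZ(0)=I$.
* **(Z3)** For odd $n\geq1$, the formulas $P_n(Z(w))=Z(nw)$ and $P_n(0)=0$ define a locally Lipschitz quasiregular map with dilatation bounded independently of $n$.

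For (Z3), note that the fibres of $Z$ are the orbits of the group of even products of reflections in the above hyperplanes. Multiplication by an odd integer sends each of these hyperplanes to another one.

In Lemma 6 and Section 5, when $d=2$, we use instead $Z(w_1,t)=e^t(\sin w_1,\cos w_1)$ and the Euclidean norm. Then (Z1)–(Z3) still hold, and $P_n(z)=z^n$ in the complex coordinate $z=y_2-iy_1$.

**Lemma 6.** *There are $T\ge1$ and a locally Lipschitz quasiregular map $G:\mathbb R^d\to\mathbb R^d$ such that $G(y)=y$ for $\|y\|\le e^{-T}$, $G(y)=P_3(y)$ for $\|y\|\ge e^T$, and $G(te_d)\ne0$ for $t>0$. If $d=2$, the dilatation of $G$ can be taken arbitrarily close to $1$.*

*Proof.* By the disc theorem [H, Chapter 8], every germ of an orientation-preserving diffeomorphism of $\mathbb R^d$ extends to a diffeomorphism equal to the identity outside a compact set. Choose such a diffeomorphism $\phi_1$ with $\phi_1(0)=e_d$. By (Z2), $P_3\circ\phi_1$ is an orientation-preserving diffeomorphism near $0$. Extend the inverse of this germ to another such diffeomorphism $\phi_2$.

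Then $\phi_2\circ P_3\circ\phi_1$ is the identity near $0$, equals $P_3$ near $\infty$, and has finitely many zeros. Precompose it with a diffeomorphism, supported in small balls about the zeros other than $0$, that moves these zeros off the positive $y_d$-axis. This gives $G$.

If $d=2$, take a smooth $\chi\ge0$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put
$$G(z)=\chi(|z|/R)\,z+\chi\big(1/(R|z|)\big)\,z^3 .$$
For large $R$ this has dilatation $1+O(R^{-2})$ and is positive on the positive real axis. ∎

By compactness there are $\delta\in(0,1)$ and $C_0>0$ with
$$\big|\log\|G(Z(w))\|-\max\{w_d,3w_d\}\big|\le C_0\qquad\text{for }|w'|\le\delta.\tag{10}$$
Indeed, the left side vanishes for $|w_d|\ge T$.

## 5. Proof of Theorem 3

We first build a map that acts as power maps of increasing degree on large rings and sends each ring into the next. This idea goes back to Baker; see [DS], [NS1] and [BuFN] for quasiregular versions. The new step is to join consecutive rings by a double cone together with a tiny ball at its vertex. A radial contraction near each vertex makes the union forward invariant.

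All maps below are glued continuously from locally Lipschitz pieces along Lipschitz hypersurfaces. So it suffices to check the dilatation on each piece.

### Step 1: parameters

Let $\alpha>1$, and put
$$\beta=2T+C_0+1,\qquad b=3(\beta-T)>C_0+2,\qquad\theta=\frac{\delta}{\beta+T}<\frac12.$$
Choose positive integers $j_0<j_1<\cdots$ with $(\beta+T)3^{-j_0}<1$ and $j_k\sim\alpha^k/k^2$. Set $n_k=3^{j_{k+1}}$. Since $\sum_k\alpha^{-k}\log n_k<\infty$, the numbers
$$\varepsilon_k=\exp\Big(-\sum_{i\ge k}\alpha^{k-i}\log n_i\Big)$$
are positive. They satisfy
$$n_k\varepsilon_k<1,\qquad(n_k\varepsilon_k)^\alpha=\varepsilon_{k+1}.\tag{11}$$

Define numbers $t_k,\tau_j$ and a continuous piecewise linear function $\Lambda$ by
$$t_0=C_0+8,\qquad\tau_j=t_k-\beta3^{-j}\quad(j_k\le j<j_{k+1}),\qquad t_{k+1}=\Lambda(t_k).$$
Here $\Lambda(t)=3^{j_0}t$ for $t\le\tau_{j_0}$, and the slope of $\Lambda$ changes from $3^j$ to $3^{j+1}$ at $\tau_j$. This is a valid recursion. The numbers $t_0,\dots,t_k$ determine $\Lambda$ on $(-\infty,t_k]$. Since $\Lambda(t)\ge3t$ for $t\ge0$, we have $t_{k+1}\ge3t_k$, so all later break points exceed $t_k$.

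Let $I_j=[\tau_j-T3^{-j},\tau_j+T3^{-j}]$. These intervals are disjoint, because $\beta>2T$. Those with $j_k\le j<j_{k+1}$ lie in $(t_k-1,\ t_k-b/n_k]$.

### Step 2: the map $F$

Put $F(0)=0$. For $w=(w',t)$ put
$$F(Z(w))=\begin{cases}Z\big(\Lambda'(t)w',\Lambda(t)\big),&t\notin\bigcup_jI_j,\\[2pt] e^{\Lambda(\tau_j)}\,G\big(Z(3^j(w-\tau_je_d))\big),&t\in I_j.\end{cases}$$
By Lemma 6 the two formulas agree at the ends of each $I_j$. On each shell, $F$ is a composition of dilations, one power map, and at most one copy of $G$. So $F$ is well defined and quasiregular, with dilatation bounded independently of $\alpha$. For $d=2$ its dilatation is that of $G$.

We record three properties. First,
$$\log\|F(y)\|=\Lambda(\log\|y\|)\qquad\text{if }\log\|y\|\notin\textstyle\bigcup_jI_j.\tag{12}$$
Second,
$$F(Z(t_ke_d+v))=Z(t_{k+1}e_d+n_kv)\qquad\text{if }-b/n_k\le v_d\le2.\tag{13}$$
Third,
$$\big|\log\|F(Z(t_ke_d+v))\|-\Lambda(t_k+v_d)\big|\le C_0\qquad\text{if }|v'|\le\theta|v_d|,\ |v_d|\le2.\tag{14}$$
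To check (14), we may assume by (12) that $t_k+v_d\in I_j$, where necessarily $j_k\le j<j_{k+1}$. Then $|v_d|\le(\beta+T)3^{-j}$. So $3^j|v'|\le\delta$, and (10) applies.

### Step 3: a connected forward invariant set

Let $\rho\in(0,\frac12)$; it will be fixed in Step 4. Put $\Pi(v)=(|v|/\rho)^{\alpha-1}v$ for $|v|\le\rho$, and $\Pi(v)=v$ otherwise. On $\Delta_k=Z(B(t_ke_d,\rho/n_k))$ define
$$f_0(Z(t_ke_d+v))=Z\big(t_{k+1}e_d+\Pi(n_kv)\big),\tag{15}$$
and put $f_0=F$ outside $\bigcup_k\Delta_k$. By (Z2) and (13), $f_0$ is well defined and quasiregular, and (15) holds whenever $|v'|\le1$ and $-b/n_k\le v_d\le2$.

For $k\ge0$ define the open sets
$$\begin{aligned}D_k&=Z\big(B(t_ke_d,\rho\varepsilon_k)\big),\\ X_k&=\{Z(t_ke_d+v):|v'|<\theta|v_d|,\ |v_d|<2\},\\ R_k&=\{y:t_k+1<\log\|y\|<t_{k+1}-1\},\end{aligned}$$
and let $\Omega_0=\bigcup_k(D_k\cup X_k\cup R_k)$. Each $D_k\cup X_k$ is connected. It meets $R_k$, and also $R_{k-1}$ if $k\ge1$. So $\Omega_0$ is a domain.

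**Claim.** $f_0(\Omega_0)\subset\Omega_0$.

By (11) and (15), $f_0(D_k)=D_{k+1}$. The function $\Lambda$ maps $[t_k,t_{k+1}]$ onto $[t_{k+1},t_{k+2}]$ with slope greater than $1$, so (12) gives $f_0(R_k)\subset R_{k+1}$.

Now let $y=Z(t_ke_d+v)$ with $v$ as in the definition of $X_k$, and put $t^*=\log\|f_0(y)\|$. There are three cases.

* Suppose $|v_d|<2/n_k$. Then (15) applies, and $\Pi(n_kv)=cn_kv$ with $0<c\le1$. So $f_0(y)\in X_{k+1}$.
* Suppose $v_d\ge2/n_k$. Then $t^*=\Lambda(t_k+v_d)$, so
$$t_{k+1}+2\le t^*<\Lambda(t_{k+1}-1)\le t_{k+2}-1.$$
Thus $f_0(y)\in R_{k+1}$.
* Suppose $v_d\le-2/n_k$. Then $f_0(y)=F(y)$, and (14) gives $t^*\ge3(t_k-2)-C_0>t_k+1$. If $v_d\ge-b/n_k$, then $t^*\le t_{k+1}-2$ by (13). Otherwise $t^*\le t_{k+1}-b+C_0<t_{k+1}-2$ by (14). Thus $f_0(y)\in R_k$.

This proves the claim.

### Step 4: exact dilatations

By (Z2), the germ $y\mapsto e_d+Z^{-1}(y)$ at $e_d$ is smooth and tangent to the identity. Cutting it off at a small scale gives a diffeomorphism $h_0$ of $\mathbb R^d$ with this germ, equal to the identity outside $B(e_d,\frac12)$, and with dilatation as close to $1$ as we wish. Fix $\rho$ so small that $h_0(Z(v))=e_d+v$ for $|v|\le\rho$.

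Put $\xi_k=e^{t_k}e_d$. Let $h(y)=e^{t_k}h_0(e^{-t_k}y)$ on each of the disjoint balls $B(\xi_k,|\xi_k|/2)$, and let $h$ be the identity elsewhere. Then $h$ fixes each $\xi_k$ and every point of each $R_k$. Define
$$f=h\circ f_0\circ h^{-1},\qquad\Omega=h(\Omega_0).$$

On $h(\Delta_k)$ we have
$$f\big(e^{t_k}(e_d+v)\big)=e^{t_{k+1}}\big(e_d+\Pi(n_kv)\big).$$
There the singular values of $Df$ are in the ratio $\alpha:1:\dots:1$, so the inner and outer dilatations are $\alpha$ and $\alpha^{d-1}$.

Elsewhere $f=h\circ F\circ h^{-1}$. For $d\ge3$, fix $G$ and $h_0$ once and for all. This map then has dilatation at most a constant $\alpha_d$, and we take $\alpha>\alpha_d$. For $d=2$, given any $\alpha>1$, choose $G$ and $h_0$ at the outset so that its dilatation is less than $\alpha$. In both cases $K_I(f)=\alpha$, $K_O(f)=\alpha^{d-1}$ and $\kappa(f)=\alpha$.

### Step 5: proof of (a)

On $[t_k,t_{k+1}]$ the slope of $\Lambda$ is $n_k$ up to the first break point. There follow fewer than $j_{k+2}$ steeper pieces, and on each of them $\Lambda$ increases by at most $3\beta$. Hence
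$$n_k(t_{k+1}-t_k)\le t_{k+2}-t_{k+1}\le n_k(t_{k+1}-t_k)+3\beta j_{k+2}.$$
Since $j_{k+2}=o(n_k)$ and $t_{k+1}\ge3t_k$, we get $\log t_{k+2}-\log t_{k+1}=\log n_k+O(1)$. As $\log n_{k+1}/\log n_k\to\alpha$, the Stolz–Cesàro theorem gives
$$\frac{\log t_{k+1}}{\log t_k}\to\alpha,\qquad\frac{\log n_k}{\log t_{k+1}}\to\alpha-1.\tag{16}$$

We have $f(\xi_k)=\xi_{k+1}$ and $t_{k+1}/t_k\to\infty$. Maps of polynomial type satisfy $\log M(r,f)=O(\log r)$, so $f$ is of transcendental type.

The domain $\Omega$ satisfies $f(\Omega)\subset\Omega$ and misses a ball about $0$. It therefore lies in an invariant quasi-Fatou component $U$. Since $U$ contains every ring $R_k$, it is unbounded and all its complementary components are bounded. Since $J(f)\ne\emptyset$, it is hollow. Also $\xi_0\in U$, and by (16),
$$\frac1k\log^{[3]}|f^k(\xi_0)|=\frac1k\log\log t_k\to\log\alpha.$$

Theorem 2 gives $\lambda(f)\le\alpha$. For the reverse inequality, put $m(t)=\log M(e^t,f)$. If $t_k\le t\le2t_k$, then $m(t)\ge t_{k+1}$, so
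$$\frac{\log m(t)}{\log t}\ge\frac{\log t_{k+1}}{\log(2t_k)}\to\alpha.$$
If $2t_k\le t\le t_{k+1}$, then $e^{t-2}e_d\in R_k$. So $m(t)\ge\Lambda(t-2)\ge n_k(t-2-t_k)\ge n_kt/4$, and
$$\frac{\log m(t)}{\log t}\ge1+\frac{\log(n_k/4)}{\log t_{k+1}}\to\alpha.$$
Thus $\lambda(f)=\alpha$.

### Step 6: proof of (b)

We create a fixed point, as in [NS2, Example 3]. Since $\Omega$ is connected, there is a diffeomorphism $\phi$, equal to the identity outside a compact subset of $\Omega$, with $\phi(\xi_1)=\xi_0$. Put $\tilde f=\phi\circ f$. Then $M(r,\tilde f)=M(r,f)$ for large $r$, so $\tilde f$ is of transcendental type and $\lambda(\tilde f)=\alpha$. Also $\tilde f(\Omega)\subset\Omega$, so $\Omega$ misses $J(\tilde f)$.

The set $A(\tilde f)$ has an unbounded component, which must meet some $R_k\subset\Omega$. The point $\xi_0\in\Omega$ is fixed by $\tilde f$, so it is not in $A(\tilde f)$. The connected set $\Omega$ therefore meets $\partial A(\tilde f)$, and $J(\tilde f)\ne\partial A(\tilde f)$. ∎

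## 6. Proof of Theorem 4

In this section all constants, including those implied by $\lesssim$ and $\asymp$, depend only on $d$.

**Proposition 7.** *For every $d\ge2$ there is a quasiregular map $g:\mathbb R^d\to\mathbb R^d$ with $g(x)=x$ for $x_d\le0$, and $|g(te_d)|\gtrsim e^t$ for large $t$.*

*Proof.* We use a variant of the sine-type map of Bergweiler and Eremenko [BE]. With $s,\sigma,q$ as in Section 4, put
$$S(x',t)=e^t\big(s(x'),\ \sigma(x')\min\{t,q(x')\}\big),\qquad t\ge0.$$
This map is locally Lipschitz, with $|DS|\lesssim e^t$. Its Jacobian is $e^{dt}(1+t)$ where $t<q$, and is $e^{dt}$ or $2e^{dt}$ where $t>q$. Hence $\ell(DS)\gtrsim e^t$ almost everywhere.

Let $Qx=((-1)^{d-1}x_d,x_1,\dots,x_{d-1})$, so that $\det Q=1$. For a small fixed $\varepsilon>0$, the map $S+\varepsilon Q$ is quasiregular in $\{x_d>0\}$. On $\{x_d=0\}$ it agrees with
$$\Phi(x)=(s(x'),0)+\varepsilon Qx.$$
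The equation $\Phi(x)=y$ reads
$$y_d=\varepsilon x_{d-1},\qquad y_i=s(x_i)+\varepsilon x_{i-1}\quad(2\le i\le d-1),\qquad y_1=s(x_1)+(-1)^{d-1}\varepsilon x_d.$$
It can be solved successively for $x_{d-1},\dots,x_1,x_d$ as Lipschitz functions of $y$. So $\Phi$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$, and its Jacobian is $\varepsilon^d>0$.

Put $g=\Phi^{-1}\circ(S+\varepsilon Q)$ on $\{x_d\ge0\}$, and let $g$ be the identity on $\{x_d\le0\}$. Then $g$ is locally Lipschitz and quasiregular. The growth estimate holds because $S(te_d)=e^te_d$ for $t\ge1$. ∎

As in [NS2, Examples 1 and 2], we now precompose with a radial stretch. We combine it with a winding map that balances the two dilatations.

Put $\alpha=(K_1K_2)^{1/d}>1$. The hypotheses on $K_1,K_2$ say exactly that $1\le K_1/\alpha\le\alpha^{d-2}$.

Suppose that $d\ge3$. Let $n$ be the largest odd integer with $n^{d-2}\le K_1/\alpha$. Then $1\le n\le\alpha$, and
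$$\alpha n^{d-2}\asymp K_1,\qquad\alpha^{d-1}/n^{d-2}\asymp K_2.\tag{17}$$
Let $Z_*$ and $\|\cdot\|_*$ be the Zorich map and norm of Section 4 in dimension $d-1$. Define $V_*$ on $\mathbb R^{d-1}$ by $V_*(Z_*(u,t))=Z_*(nu,t)$ and $V_*(0)=0$. As in (Z3), this is well defined. Put
$$V(x)=(V_*(x'),x_d),\qquad N(x)=\|x'\|_*+|x_d|.$$
If $d=2$, take instead $n=1$, $V(x)=x$ and $N(x)=|x|$; then (17) still holds.

In either case $V$ is Lipschitz, $N\circ V=N$, and almost everywhere
$$|DV|\lesssim n,\qquad\ell(DV)\gtrsim1,\qquad J_V\asymp n^{d-2}.$$

Let $\Theta(x)=N(x)^{\alpha-1}x$. Euler's identity $x\cdot\nabla N=N$ gives
$$J_\Theta=\alpha N^{d(\alpha-1)},\qquad (D\Theta)^{-1}=N^{1-\alpha}\Big(I-\big(1-\tfrac1\alpha\big)\frac{x\otimes\nabla N}{N}\Big).$$
So the map $W=\Theta\circ V=N^{\alpha-1}V$ satisfies
$$J_W\asymp\alpha n^{d-2}N^{d(\alpha-1)},\qquad\ell(DW)\gtrsim N^{\alpha-1}.$$
The product rule gives $|DW|\lesssim(\alpha+n)N^{\alpha-1}\lesssim\alpha N^{\alpha-1}$. By (17), $K_I(W)\lesssim K_1$ and $K_O(W)\lesssim K_2$.

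Set $f=g\circ W$. Then $K_I(f)\lesssim K_1$ and $K_O(f)\lesssim K_2$. Since $|f(te_d)|\gtrsim\exp(t^\alpha)$ for large $t$, the map $f$ is of transcendental type and $\lambda(f)=\infty$.

On $\{x_d<0\}$ we have $f=W$, and $W$ maps this half-space into itself. So the half-space lies in an invariant domain, which is full by Theorem 2. For $x=-2e_d$ we have $|f^k(x)|=2^{\alpha^k}$, and therefore
$$\frac1k\log^{[2]}|f^k(x)|\to\log\alpha=\frac1d\log(K_1K_2).\qquad∎$$

## References

Theorem numbers for [BFN], [NS1] and [NS2] refer to the arXiv versions.

[Ba] I. N. Baker, Wandering domains in the iteration of entire functions, *Proc. London Math. Soc.* 49 (1984).

[BDF] W. Bergweiler, D. Drasin, A. Fletcher, The fast escaping set for quasiregular mappings, *Anal. Math. Phys.* 4 (2014); arXiv:1308.2860.

[BE] W. Bergweiler, A. Eremenko, Dynamics of a higher dimensional analog of the trigonometric functions, *Ann. Acad. Sci. Fenn. Math.* 36 (2011); arXiv:1002.4159.

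[BFN] W. Bergweiler, A. Fletcher, D. A. Nicks, The Julia set and the fast escaping set of a quasiregular mapping, *Comput. Methods Funct. Theory* 14 (2014); arXiv:1309.4601.

[BN] W. Bergweiler, D. A. Nicks, Foundations for an iteration theory of entire quasiregular maps, *Israel J. Math.* 201 (2014); arXiv:1210.3972.

[BuFN] J. Burkart, A. N. Fletcher, D. A. Nicks, Interpolating quasiregular power mappings, *Trans. Amer. Math. Soc.* 379 (2026); arXiv:2411.10190.

[DS] D. Drasin, S. Sastry, Periodic quasiregular mappings of finite order, *Rev. Mat. Iberoamericana* 19 (2003).

[GLM] S. Granlund, P. Lindqvist, O. Martio, Conformally invariant variational integrals, *Trans. Amer. Math. Soc.* 277 (1983).

[H] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

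[M] V. Mayer, Uniformly quasiregular mappings of Lattès type, *Conform. Geom. Dyn.* 1 (1997).

[NS1] D. A. Nicks, D. J. Sixsmith, Hollow quasi-Fatou components of quasiregular maps, *Math. Proc. Cambridge Philos. Soc.* 162 (2017); arXiv:1505.08114.

[NS2] D. A. Nicks, D. J. Sixsmith, Periodic domains of quasiregular maps, *Ergodic Theory Dynam. Systems* 38 (2018); arXiv:1509.06723.

[R] S. Rickman, *Quasiregular Mappings*, Springer, 1993.
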